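\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx,cite}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Regularity and blow-up of hybrid soliton solutions of a (2+1)-dimensional variable-coefficient Korteweg--de Vries system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which non-resonant hybrid solutions of a (2+1)-dimensional variable-coefficient Korteweg--de Vries (KdV) system are smooth and bounded, uniformly in their phase constants. For any numbers $M$, $L$, $Q$ of lumps, breathers and line solitons, this happens if and only if the line solitons have positive interaction factors and the origin lies in the convex hull of an explicit rational curve. For lumps alone, the condition becomes the injectivity of a Blaschke product on an arc. The largest sector of squared spectral parameters that guarantees regularity has angle $\pi/(M+1)$ if $L=0$, and $\pi/(2M+2L)$ if $L\geq1$. In particular, for every $M\ge2$ there are $M$ lumps whose collision blows up in finite time, although any $M-1$ of them interact smoothly. The regularity results also hold for the BKP equation.
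\end{abstract}

\section{Introduction}

Hirota's method \cite{Hirota} expresses solutions of many nonlinear wave equations as logarithmic derivatives of a single function $f$. Complex conjugate parameters turn pairs of solitons into breathers, and the long wave limit \cite{SA} turns breathers into lumps. Such formulas describe physical waves only if $f$ has no real zeros, and the method does not decide this.

For the Kadomtsev--Petviashvili (KP) equation the question is well understood. Multi-lump solutions of KP-I are always nonsingular \cite{MZBIM}, regular line solitons are characterized by total nonnegativity \cite{KW}, and regular finite-gap solutions were classified in \cite{DN}. Less is known when $f$ is a Pfaffian. Gilson and Nimmo \cite{GN} constructed multi-lump solutions of the BKP equation and showed that a single lump is nonsingular only in part of the spectral plane (see also \cite{DMH}). Recently, Huang, Han and Li \cite{HHL} proved that, for real spectral parameters, a BKP soliton $\tau$-function is positive for all phases exactly when its coefficient matrix has nonnegative principal Pfaffians (see also \cite{Chang}). This settles the question for real parameters, but lumps and breathers require non-real ones. For the modified KP-I equation, whose $\tau$-function is a complex determinant, Qiu and Wang \cite{QW} found a sufficient condition on the sum of the spectral angles of several lumps. They also found a sharp sector of angle $\pi/(d+1)$ for higher-order lumps with one spectral parameter and largest index $d$.

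In this paper we consider the integrable variable-coefficient KdV system
\begin{equation}\label{eq:sys}
\left\{
\begin{array}{l}
\rho(t)u_t+3\mu(uv)_x+\sigma u_{xxx}=0,\\[4pt]
u_x=v_y,
\end{array}\right.
\end{equation}
where $\mu,\sigma$ are non-zero real constants and $\rho$ is smooth and non-zero on an open time interval. For constant $\rho$ it is the system of Boiti {\it et al.} \cite{BLMP}, also called the asymmetric Nizhnik--Novikov--Veselov system, whose rational and semi-rational solutions were studied in, e.g., \cite{GHM}. Liu and Peng \cite[Theorem 3.1]{LP} obtained solutions of \eqref{eq:sys} composed of $M$ lumps, $L$ breathers and $Q$ line solitons, without determining when they are nonsingular. We give a necessary and sufficient condition for all $M,L,Q$. To our knowledge, no such condition was known for arbitrarily many lumps or breathers, either for \eqref{eq:sys} or for the BKP equation.

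In Section \ref{sec:bil}, the hybrid solutions are written as Pfaffians, and two complex numbers $z_j,w_j$ are attached to each lump or breather, with $z_j=w_j$ for a lump. In Section \ref{sec:reg}, we prove that regularity is equivalent to a pairwise condition on the line solitons together with the solvability of
\[
\sum_k\frac{\nu_k}{(s_k-z_j)(s_k-w_j)}=0,\qquad j=1,\ldots,M+L,
\]
in positive numbers $\nu_k,s_k$. Section \ref{sec:lump} treats multi-lump solutions through Blaschke products and shows that collisions of regular lumps can blow up. The optimal sectors are found in Section \ref{sec:sec}, and Section \ref{sec:con} concludes.

\section{Bilinear representation and hybrid solutions}\label{sec:bil}

Fix a real background $(\alpha,\beta)$ with $\alpha\neq0$, and put
\[
X=x-3\beta\mu\int\frac{dt}{\rho},\qquad Y=-\frac{\alpha\mu}{\sigma}\,y,\qquad T=\sigma\int\frac{dt}{\rho}.
\]
In these variables, the transformation and the bilinear equation of \cite{LP} read
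\begin{gather}
u=\alpha-2\alpha(\log f)_{XY},\qquad v=\beta+\frac{2\sigma}{\mu}(\log f)_{XX},\label{eq:uv}\\
\big(D_YD_T+D_X^3D_Y-3D_X^2\big)f\cdot f=0.
\end{gather}
Define
\[
\xi(\lambda)=\lambda X+\lambda^{-1}Y-\lambda^3T,\qquad K(\lambda,\lambda')=\frac{\lambda-\lambda'}{\lambda+\lambda'}.
\]
We use the standard parametrization of the wave numbers in $x$ and $y$, namely $k_j=a_j+b_j$ and $p_j=-\frac{\alpha\mu}{\sigma}(a_j^{-1}+b_j^{-1})$. The $N$-soliton solution of \cite{LP} is then
\begin{equation}\label{eq:fN}
f_N=\sum_{S\subseteq\{1,\ldots,N\}}\ \prod_{j\in S}E_j\prod_{i,j\in S,\ i<j}I_{ij},
\end{equation}
where
\[
E_j=e^{\xi(a_j)+\xi(b_j)+\theta_{0j}},\qquad I_{ij}=K(a_i,a_j)K(a_i,b_j)K(b_i,a_j)K(b_i,b_j).
\]
The factor $I_{ij}$ is denoted by $\exp(A_{ij})$ in \cite{LP}.

{\bf Hybrid solutions.} Let $n=M+L$ and $N=2n+Q$. For $j\le n$, the parameters with index $n+j$ are the complex conjugates of those with index $j$. There are three kinds of constituents.
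\begin{itemize}
\item Lumps, $j\le M$: here $b_j=\epsilon-a_j$ and $\theta_{0j}=i\pi+\epsilon\Theta_{0j}$, with $\Theta_{0j}\in\mathbb C$ and real $\epsilon\to0$.
\item Breathers, $M<j\le n$: here $\theta_{0j}\in\mathbb C$.
\item Line solitons, $j>2n$: here $\{a_j,b_j\}$ is invariant under conjugation and $\theta_{0j}\in\mathbb R$.
\end{itemize}
The hybrid solution is given by \eqref{eq:uv} with the real function $f=\lim_{\epsilon\to0}\epsilon^{-2M}f_N$. We call the pairs $(a_j,b_j)$ at $\epsilon=0$ its {\it spectral data}, and the free constants $\Theta_{0j},\theta_{0j}$ its {\it phases}. Set
\[
z_j=-a_j^2,\qquad w_j=-b_j^2.
\]
Throughout, the data are assumed to be {\it non-resonant}: these $2N$ numbers are non-zero and pairwise distinct, except that $z_j=w_j$ for the lumps and their conjugates. In particular, all $I_{ij}$ are finite and non-zero, and $z_j,w_j\notin\mathbb R$ for $j\le n$.

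{\bf Pfaffian form.} For $\gamma\in\mathbb C^n$, put $\gamma_{n+j}=\bar\gamma_j$. Let $\Omega(\gamma)$ be the skew-symmetric matrix indexed by $\Lambda=(a_1,b_1,\ldots,a_{2n},b_{2n})$ with entries
\[
\Omega_{a_jb_j}=\gamma_j,\qquad \Omega_{\lambda\lambda'}=K(\lambda,\lambda')\quad\text{for $\lambda,\lambda'$ in different pairs},
\]
and let $P(\gamma)=\Pf\Omega(\gamma)$, which is real. For $\epsilon\ne0$, write $K_j=K(a_j,b_j)$ and take $\gamma_j=K_j+K_j/E_j$. Expand $P$ in the quantities $K_j/E_j$ and use Schur's identity $\Pf\big(K(\lambda_i,\lambda_k)\big)=\prod_{i<k}K(\lambda_i,\lambda_k)$. This gives the well-known formula (cf. \cite{Hirota})
\[
f_{2n}=P(\gamma)\prod_{j=1}^n|E_j/K_j|^2.
\]
For a lump we have $K_j=(2a_j-\epsilon)/\epsilon$ and $E_j=-\exp(\epsilon\Theta_j+O(\epsilon^2))$, where
\begin{equation}\label{eq:Theta}
\Theta_j=X+z_j^{-1}Y+3z_jT+\Theta_{0j}.
\end{equation}
Hence, for $Q=0$, the function $f$ equals
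\begin{equation}\label{eq:g}
g=P(\gamma)\prod_{j\le M}\frac1{|2a_j|^{2}}\prod_{M<j\le n}\Big|\frac{E_j}{K_j}\Big|^2,\qquad
\gamma_j=\begin{cases}2a_j\Theta_j,&j\le M,\\ K_j(1+E_j^{-1}),&M<j\le n.\end{cases}
\end{equation}
As the phases vary, $\gamma_j$ ranges over $\mathbb C$ for a lump and over $\mathbb C\setminus\{K_j\}$ for a breather.

For general $Q$, we group the terms of \eqref{eq:fN} by the line solitons they contain:
\begin{equation}\label{eq:lines}
f=\sum_{S\subseteq\{2n+1,\ldots,N\}}g_S\prod_{h\in S}E_h\prod_{h,h'\in S,\ h<h'}I_{hh'}.
\end{equation}
Here $g_S$ is $g$ with shifted phases. Indeed, $E_j$ is multiplied by $\prod_{h\in S}I_{jh}$ and $E_{n+j}$ by the conjugate factor. For a lump this factor is $1+O(\epsilon)$, so it adds a constant to $\Theta_{0j}$.

Two further properties will be needed. First, any constituent can be deleted by a limit of the phases. For a breather or a line soliton, let $\re\theta_{0j}\to-\infty$. For a lump, divide $f$ by $|\Theta_{0j}|^2$ and let $\Theta_{0j}\to\infty$; this works because the coefficient of $|\gamma_j|^2$ in $P$ is the Pfaffian of the remaining data. The resulting functions will be called {\it subsolutions}.

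Second, $f$ never vanishes identically in $X$ at fixed $Y,T$. Grouping as in \eqref{eq:lines} over all exponential indices gives $f=\sum_S\pi_S(X)\exp(X\sum_{j\in S}k_j)$, where each $\pi_S$ is a polynomial of exact degree $2M$. Choose $\omega\in\mathbb C$ with $\re(\omega k_j)\neq0$ for all these $j$. The exponent belonging to $S=\{j:\re(\omega k_j)>0\}$ occurs only once, so that term cannot cancel.

\section{Regularity of the hybrid solutions}\label{sec:reg}

We call the spectral data {\it regular} if, for every choice of phases, $f$ has no zero on $\mathbb R^3$, and $u,v$ are bounded by a constant independent of the phases. Our approach is to convert a zero of $P$ into a real differential of constant sign. The use of such differentials is familiar from real finite-gap theory \cite{DN}.

\subsection{Zeros of the Pfaffian}

For $r\in\mathbb C^n$, define the real rational function
\begin{equation}\label{eq:R}
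R_r(m)=\sum_{j=1}^n\left(\frac{r_j}{(m-z_j)(m-w_j)}+\frac{\bar r_j}{(m-\bar z_j)(m-\bar w_j)}\right).
\end{equation}

\begin{lem}\label{lem:zero}
\begin{itemize}
\item[(i)] If $P(\gamma)=0$ for some $\gamma\in\mathbb C^n$, then $R_r\ge0$ on $(0,\infty)$ for some $r\neq0$.
\item[(ii)] If $R_r\geq0$ on $(0,\infty)$ and all $r_j\ne0$, then $g$ has a zero for suitable phases.
\end{itemize}
\end{lem}

\begin{proof}
To a vector $c=(c_\lambda)_{\lambda\in\Lambda}$ we associate
\[
\chi(\lambda)=\sum_{\lambda'\in\Lambda}c_{\lambda'}K(\lambda,\lambda').
\]
This is a bijection onto the rational functions that have at most simple poles, all in $-\Lambda$, and satisfy $\chi(0)=-\chi(\infty)$. The function $\chi$ is real exactly when $c_{\bar\lambda}=\overline{c_\lambda}$, and we then call $c$ real.

Fix a pair $(a,b)=(a_j,b_j)$, and let $\chi_j$ be $\chi$ with the two terms of this pair omitted. The rows $a$ and $b$ of the equation $\Omega c=0$ are
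\begin{equation}\label{eq:rows}
\chi_j(a)+\gamma_jc_b=0,\qquad \chi_j(b)-\gamma_jc_a=0.
\end{equation}
The even function $\chi(\lambda)\chi(-\lambda)$ is rational in $m=-\lambda^2$. Put
\[
R(m)=\frac{\chi(\lambda)\chi(-\lambda)}m,\qquad\text{so that}\qquad R\,dm=2\chi(\lambda)\chi(-\lambda)\frac{d\lambda}\lambda.
\]
For a breather, $R$ has at most simple poles at $z_j$ and $w_j$, with residues $4c_a\chi(a)$ and $4c_b\chi(b)$. For a lump, put $\lambda=ae^\tau$. Then $K(\lambda,a)=\tanh(\tau/2)$ and $K(\lambda,b)=\coth(\tau/2)$, which gives
\[
R\,dm=\left(\frac{8c_ac_b}{\tau^2}+\frac{4\big(c_a\chi_j(a)+c_b\chi_j(b)\big)}\tau+O(1)\right)d\tau.
\]
Since $K$ is skew-symmetric, in both cases the total residue of $R$ on the set $\{z_j,w_j\}$ is
\begin{equation}\label{eq:res}
4\big(c_a\chi_j(a)+c_b\chi_j(b)\big).
\end{equation}

(i) A singular skew-symmetric matrix of even order has a kernel of dimension at least two. The kernel of $\Omega$ is invariant under $c_\lambda\mapsto\overline{c_{\bar\lambda}}$, so its real vectors form a real space of dimension at least two. Hence it contains a real $c\neq0$ with $\sum c_\lambda=0$, that is, with $\chi(0)=\chi(\infty)=0$. Then $R\not\equiv0$ is real, is holomorphic at $0$ and vanishes at $\infty$. By \eqref{eq:rows}, each total residue \eqref{eq:res} is zero. The partial fraction expansion of $R$ is therefore \eqref{eq:R}, with $r\ne0$. For $m>0$ the number $\lambda$ is imaginary, so $R(m)=|\chi(\lambda)|^2/m\ge0$.

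(ii) Let $q(\lambda)=\prod_{\lambda'\in\Lambda}(\lambda+\lambda')$. Then
\[
R_r(m)=\frac{U(m)}{q(\lambda)q(-\lambda)},
\]
where the denominator is positive for real $m$, and $U$ is a real polynomial of degree at most $4n-2$ that is nonnegative on $(0,\infty)$. Up to a positive constant, $U$ is a product of factors of the forms
\[
m+e^2\ \ (e\ge0),\qquad (m-s)^2\ \ (s>0),\qquad (m+e^2)(m+\bar e^2)\ \ (e^2\notin\mathbb R).
\]
Taking $\lambda+e$, $\lambda^2+s$ and $(\lambda+e)(\lambda+\bar e)$ respectively, we find a real polynomial $p$ with $U(m)=p(\lambda)p(-\lambda)$ and $\deg p=\deg U$. The function $\chi=\lambda p/q$ vanishes at $0$ and $\infty$, so it comes from a real vector $c$, and the associated $R$ is $R_r$.

Since $r_j\neq0$, the local formulas above give $c_ac_b\neq0$, and also $\chi(a)\ne0$ for a breather. Define $\gamma_j=-\chi_j(a)/c_b$ for $j\le n$. As \eqref{eq:res} vanishes for $R_r$, both equations \eqref{eq:rows} hold. The conjugate rows hold because $c$ is real. Thus $P(\gamma)=0$. For a breather, $(K_j-\gamma_j)c_b=\chi(a)\neq0$, so $\gamma_j\neq K_j$. Hence $\gamma$ is attained by some choice of phases.
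\end{proof}

\subsection{The regularity criterion}

By a {\it Pick function} we mean a real rational function that maps the upper half-plane $\mathbb H$ into itself. These are the non-constant functions
\[
F(m)=c+\nu_\infty m+\sum_k\frac{\nu_k}{s_k-m},\qquad c,s_k\in\mathbb R,\quad \nu_\infty\ge0,\quad\nu_k>0,
\]
and Cayley transformations identify them with the finite Blaschke products. Let $\mathcal I=[-\infty,0]$, regarded as a closed arc of the circle $\mathbb R\cup\{\infty\}$.

\begin{lem}\label{lem:dual}
The following conditions are equivalent.
\begin{itemize}
\item[(A)] There are $\kappa\ge1$ and positive numbers $s_k,\nu_k$ such that
\begin{equation}\label{eq:A}
\sum_{k=1}^{\kappa}\frac{\nu_k}{(s_k-z_j)(s_k-w_j)}=0,\qquad j=1,\ldots,n.
\end{equation}
\item[(B)] There is a Pick function $F$, injective on $\mathcal I$, with $F'(z_j)=0$ for every lump and $F(z_j)=F(w_j)$ for every breather.
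\item[(C)] There is no $r\neq0$ with $R_r\ge0$ on $(0,\infty)$.
\end{itemize}
In (A) one can take $\kappa\le2n+1$.
\end{lem}

\begin{proof}
For $F=\sum\nu_k/(s_k-m)$, the left side of \eqref{eq:A} is $F'(z_j)$ or $(F(z_j)-F(w_j))/(z_j-w_j)$. If all $s_k>0$, this $F$ is finite and increasing on $\mathcal I$. So (A) implies (B). Conversely, under (B) the arc $F(\mathcal I)$ omits a point. After composition with an automorphism of $\mathbb H$, the function $F$ has no pole on $\mathcal I$, and its partial fractions give (A).

Condition (A) says that $0$ lies in the convex hull of the curve
\[
s\mapsto\big((s-z_j)^{-1}(s-w_j)^{-1}\big)_{j=1}^n\in\mathbb C^n,\qquad s>0.
\]
Carath\'eodory's theorem gives the bound on $\kappa$. If (A) fails, some non-zero real linear functional is nonnegative on the curve, and so (C) fails.

Finally, assume (A), take $F=\sum\nu_k/(s_k-m)$, and let $R_r\ge0$ on $(0,\infty)$. For each $c<0$, the Pick function $1/(c-F)$ has no pole on $\mathcal I$ and satisfies the same conditions at $z_j,w_j$. Its poles $\tilde s_k>0$ and weights $\tilde\nu_k>0$ therefore solve \eqref{eq:A}. Hence $\sum\tilde\nu_kR_r(\tilde s_k)=0$, and $R_r$ vanishes on $F^{-1}(c)$. As $c<0$ is arbitrary, $R_r$ has infinitely many zeros, so $r=0$.
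\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
For any $M,L,Q\ge0$, the spectral data of the hybrid solution of \eqref{eq:sys} are regular if and only if $I_{hh'}>0$ for every two line solitons $h,h'$ and condition (A) holds. In that case $f>0$, and every derivative of $\log f$ in $X,Y,T$ is bounded uniformly in the phases.
\end{thm}

\begin{proof}
{\it Sufficiency.} The polynomial $P$ has degree at most one in each $\gamma_j$ and each $\bar\gamma_j$. Hence $P/\prod(1+|\gamma_j|^2)$ extends continuously to the product of $n$ Riemann spheres. Where some $\gamma_j$ are infinite, it equals the same quotient for the data with those indices deleted. Condition (A) is inherited by every subset of the data, so the extension has no zeros by Lemmas \ref{lem:dual} and \ref{lem:zero}(i). It equals $1$ at $(\infty,\ldots,\infty)$. By connectedness and compactness, it is bounded below by a positive constant.

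Put $Z_j=\Theta_j$ for a lump, $Z_j=E_j$ for a breather, and $W=\prod_{j\le n}(1+|Z_j|^2)$. For a breather,
\[
|E_j/K_j|^2(1+|\gamma_j|^2)=|E_j/K_j|^2+|1+E_j|^2
\]
is comparable to $1+|E_j|^2$. Thus \eqref{eq:g} gives $g\ge cW$ with $c>0$ independent of the phases. Every derivative $\partial g$ in $X,Y,T$ is a fixed polynomial of degree at most one in each $Z_j$ and each $\bar Z_j$. Hence $|\partial g|\le CW\le (C/c)g$. All terms of \eqref{eq:lines} are therefore positive and satisfy estimates of this form, and so does their sum $f$. This bounds the derivatives of $\log f$.

{\it Necessity.} Regularity gives $|(\log|f|)_{XX}|\le C$ for all phases. At fixed $Y,T$, it follows that
\begin{equation}\label{eq:conv}
|f(X-\delta)f(X+\delta)|\le e^{C\delta^2}|f(X)|^2\qquad\text{for all real }X,\delta.
\end{equation}
This inequality is preserved by scaling and by limits, so every subsolution satisfies it. If a subsolution had a zero, it would vanish identically in $X$ by \eqref{eq:conv} and analyticity. This was excluded in Section \ref{sec:bil}. Hence no subsolution has a zero, for any phases.

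If $I_{hh'}<0$, the subsolution $1+E_h+E_{h'}+I_{hh'}E_hE_{h'}$ vanishes for some $E_h,E_{h'}>0$. If (A) fails, Lemma \ref{lem:dual} gives $r\ne0$ with $R_r\ge0$ on $(0,\infty)$, and by Lemma \ref{lem:zero}(ii) the subsolution formed by $\{j:r_j\neq0\}$ has a zero. Both cases are impossible.
\end{proof}

Since $\im F(m)$ has the sign of $\im m$, condition (B) forces $z_j$ and $w_j$ into the same half-plane. Exchanging $j$ and $n+j$ if necessary, we assume from now on that $z_j,w_j\in\mathbb H$ for $j\le n$, with arguments in $(0,\pi)$.

\begin{cor}\label{cor:sum}
Condition (A) holds if $\sum_{j=1}^n(\arg z_j+\arg w_j)<\pi$.
\end{cor}

\begin{proof}
For $z\in\mathbb H$ and real $m$, we have $(m-z)/(m-\bar z)=e^{2i\arg(z-m)}$, and $\arg(z-m)$ increases from $0$ to $\arg z$ along $\mathcal I$. Hence
\[
\Phi(m)=\prod_{j=1}^n\frac{(m-z_j)(m-w_j)}{(m-\bar z_j)(m-\bar w_j)}
\]
is injective on $\mathcal I$, and $F=i(1+\Phi)/(1-\Phi)$ satisfies (B).
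\end{proof}

This is an analogue of the sufficient condition of \cite{QW} for the modified KP-I equation. For lumps it is not optimal, as the next section shows.

\section{Multi-lump solutions and their blow-up}\label{sec:lump}

In this section $L=Q=0$, and we write $\varphi_j=\arg z_j$.

\subsection{A criterion in terms of Blaschke products}

Let $\Delta_F(m)=|F'(m)|\im m/\im F(m)$ be the hyperbolic derivative of a Pick function $F$. It is invariant under automorphisms of $\mathbb H$. We use two classical results, stated for the disc in \cite{KR}; see \cite{SW} for their relation to moment problems.
\begin{itemize}
\item (Heins \cite{Heins}) There is a Pick function $B$ of degree $M+1$ whose critical points in $\mathbb H$ are exactly $z_1,\ldots,z_M$, all simple. It is unique up to post-composition with an automorphism of $\mathbb H$.
\item (Nehari \cite{Nehari}) If a Pick function $F$ satisfies $F'(z_j)=0$ for all $j$, then $\Delta_F\le\Delta_B$ on $\mathbb H$.
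\end{itemize}
The coordinate $\zeta=(1+m)/(1-m)$ preserves $\mathbb H$ and maps $\mathcal I$ onto $[-1,1]$. Let $\mathcal S_F=F'''/F'-\frac32(F''/F')^2$ be the Schwarzian derivative with respect to $\zeta$. Taylor expansion at a real point $\zeta=s$ gives
\begin{equation}\label{eq:exp}
\Delta_F\big|_{\zeta=s+i\tau}=1-\tfrac13\mathcal S_F(s)\tau^2+O(\tau^4).
\end{equation}
By M\"obius invariance, \eqref{eq:exp} also holds at the poles of $F$, and $\Delta_F\to1$ as $\zeta\to\infty$. Nehari's inequality thus implies
\begin{equation}\label{eq:neh}
\mathcal S_B\le\mathcal S_F\quad\text{on }[-1,1].
\end{equation}

For a smooth orientation-preserving immersion $F:[-1,1]\to\mathbb R\cup\{\infty\}$, put
\[
\mathcal D_F(\eta)=\int_{-1}^1\Big(\eta'^2-\tfrac12\mathcal S_F\,\eta^2\Big)d\zeta,\qquad\eta\in H^1_0(-1,1).
\]
The solutions of $\eta''+\frac12\mathcal S_F\eta=0$ are locally $(c_1+c_2F)/\sqrt{F'}$. So two points are conjugate exactly when $F$ takes the same value at them. By Jacobi's condition, $\mathcal D_F(\eta)>0$ for all $\eta\ne0$ if and only if $F$ is injective on $[-1,1]$; we then write $\mathcal D_F>0$. Likewise, $\mathcal D_F\ge0$ if and only if $F$ is injective on $(-1,1)$.

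\begin{thm}\label{thm:B}
For the $M$-lump solution the following are equivalent: (i) the data are regular; (ii) $f$ has no real zero for any phases; (iii) $B$ is injective on $[-\infty,0]$.
\end{thm}

\begin{proof}
Condition (iii) gives (B), and hence (i). Clearly (i) implies (ii).

Assume (ii), and consider the compact curve $\big((1+s^2)(s-z_j)^{-2}\big)_{j=1}^M$, $s\in[0,\infty]$. If its convex hull missed $0$, then $(1+s^2)R_r(s)$ would be positive on $[0,\infty]$ for a non-empty open set of $r$. We could take all $r_j\neq0$, and Lemma \ref{lem:zero}(ii) would contradict (ii). So the hull contains $0$. This gives a Pick function $F=\nu_\infty m+\sum\nu_k/(s_k-m)$, with $s_k\ge0$, such that $F'(z_j)=0$ for all $j$. It is injective on $(-\infty,0)$, so $\mathcal D_F\geq0$.

Let $\tilde B$ be the Heins function of a proper subset of the $z_j$. Then $\mathcal S_{\tilde B}\le\mathcal S_F$ by \eqref{eq:neh}. These rational functions are different, because only $\mathcal S_F$ has poles at the omitted points. The inequality is therefore strict almost everywhere, and $\mathcal D_{\tilde B}>0$. Thus every proper subset of the data satisfies (B), and hence (C).

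It follows that any $r\neq0$ with $R_r\geq0$ on $(0,\infty)$ has all $r_j\ne0$. By Lemma \ref{lem:zero}(ii) and assumption (ii), no such $r$ exists. So the full data satisfy (C), and there is a function $F_0$ as in (B). Now \eqref{eq:neh} gives $\mathcal D_B\ge\mathcal D_{F_0}>0$, which is (iii).
\end{proof}

The function $B$ is not explicit in general. It can be estimated by the Ahlfors--Heins comparison of conformal metrics \cite{Heins}.

\begin{thm}\label{thm:angles}
The $M$-lump data are regular if
\begin{equation}\label{eq:angles}
\sum_{j=1}^M\frac{\varphi_j}{\pi-\varphi_j}<1.
\end{equation}
\end{thm}

\begin{proof}
Choose $\omega_j>\varphi_j/(\pi-\varphi_j)$ with $\sum\omega_j=1$, and put $n_j=1+1/\omega_j$. Then $n_j\varphi_j<\pi$. Let $\zeta_j$ be the image of $z_j$, and let $\vartheta_j(s)=\arg(\zeta_j-s)$. By the conformal invariance of harmonic measure, $\vartheta_j$ increases by $\varphi_j$ over $[-1,1]$. Hence $F_j=\tan(n_j\vartheta_j)$ is injective there, and $\mathcal D_{F_j}>0$. Since $\tan\vartheta_j$ is a M\"obius function of $s$, the chain rule gives $\mathcal S_{F_j}=2(n_j^2-1)\vartheta_j'^2$.

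For $\zeta=s+i\tau\in\mathbb H$, define
\[
\Delta_j=\frac{n_j\sinh\ell_j}{\sinh (n_j\ell_j)},\qquad \ell_j=\log\left|\frac{\zeta-\bar\zeta_j}{\zeta-\zeta_j}\right|.
\]
This is the hyperbolic derivative of any local branch of the map $\big((\zeta-\zeta_j)/(\zeta-\bar\zeta_j)\big)^{n_j}$ into the unit disc. As $\ell_j=2\tau\vartheta_j'(s)+O(\tau^3)$, we have
\begin{equation}\label{eq:expj}
\Delta_j=1-\tfrac13\mathcal S_{F_j}(s)\tau^2+O(\tau^4).
\end{equation}
Away from the $\zeta_j$, the functions $\log\Delta_j$ and $\log\Delta_B$ solve Liouville's equation $\tau^2\nabla^2\psi=e^{2\psi}-1$. By convexity of the exponential, $\Psi=\sum\omega_j\log\Delta_j$ satisfies $\tau^2\nabla^2\Psi\ge e^{2\Psi}-1$. Therefore $\max(\Psi-\log\Delta_B,0)$ is subharmonic on $\mathbb H\setminus\{\zeta_1,\ldots,\zeta_M\}$.

This function is bounded near $\zeta_j$, since $\Delta_j$ vanishes there to order $1/\omega_j$ and $\Delta_B$ to order one. It tends to $0$ on $\mathbb R\cup\{\infty\}$. The maximum principle gives $\Psi\le\log\Delta_B$. Comparing \eqref{eq:exp} with \eqref{eq:expj}, we get $\mathcal S_B\le\sum\omega_j\mathcal S_{F_j}$. Hence $\mathcal D_B\ge\sum\omega_j\mathcal D_{F_j}>0$, and Theorem \ref{thm:B} applies.
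\end{proof}

\subsection{Singular collisions}

Put $J(z,w)=-2(z+w)/(z-w)^2$. The long wave limit \cite{SA,LP} writes $f$ as a sum over the partial matchings of $\{1,\ldots,2M\}$. A matched pair $\{i,j\}$ contributes the factor $J(z_i,z_j)$, and an unmatched index $j$ contributes $\Theta_j$. For one lump,
\[
f=|\Theta_1|^2+h_1,\qquad h_j=J(z_j,\bar z_j)=\frac{\re z_j}{(\im z_j)^2},
\]
so a single lump is regular exactly when $\re z_j>0$ (cf. \cite{GN}). Blow-up of rational solutions is known for the Novikov--Veselov equation at zero energy \cite{TT}. For \eqref{eq:sys} it can result from the collision of lumps that are individually regular.

\begin{thm}\label{thm:blow}
Suppose that $\re z_j>0$ for all $j$ and that $B$ is not injective on $[-\infty,0]$. For every $t_*$ in the time interval, there are phases with the following properties. For each $t<t_*$, the $M$-lump solution is smooth, and $u-\alpha$ and $v-\beta$ are $O((x^2+y^2)^{-1})$ at infinity. As $t\uparrow t_*$,
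\[
\sup_{x,y}|u|\to\infty,\qquad\sup_{x,y}|v|\to\infty.
\]
\end{thm}

\begin{proof}
The quotient $f/\prod_{j\le M}(1+|\Theta_j|^2)$ is continuous on the product of $M$ Riemann spheres. Since all $h_j>0$, it is positive on the compact set where at most one $\Theta_j$ is finite. Hence there is a $C$ such that $f>0$ unless $|\Theta_j|\le C$ for at least two indices $j\le M$.

By \eqref{eq:Theta}, the set $|\Theta_j|\le C$ is a solid cylinder in $(X,Y,T)$-space with direction $(-6\re z_j,3|z_j|^2,1)$. These directions are distinct, so the zero set of $f$ is compact. By Theorem \ref{thm:B}, it is non-empty for some phases. The function $T(t)$ is strictly monotone, and a translation in $T$ is a change of phases. We can therefore arrange that the first zero $(X_0,Y_0)$ occurs at $t=t_*$.

For $t<t_*$, the polynomial $f$ is positive with leading part $\prod|X+Y/z_j|^2$, which gives the decay. For large $\delta$, the points $(X_0\pm\delta,Y_0)$, $(X_0,Y_0+\delta)$ and $(X_0+\delta,Y_0+\delta)$ are not zeros at $t_*$. As $t\uparrow t_*$, the function $\log f$ stays bounded at these points and tends to $-\infty$ at $(X_0,Y_0)$. Its second difference in $X$ and its mixed difference in $X,Y$ thus diverge. So do the suprema of $|(\log f)_{XX}|$ and $|(\log f)_{XY}|$.
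\end{proof}

{\bf Two-lump solution.} With $J_1=J(z_1,z_2)$ and $J_2=J(z_1,\bar z_2)$, we have
\[
f=|\Theta_1\Theta_2+J_1|^2+h_1|\Theta_2|^2+h_2|\Theta_1|^2+2\re(J_2\bar\Theta_1\Theta_2)+h_1h_2+|J_2|^2.
\]
Let $h_1,h_2>0$ and $h=\sqrt{h_1h_2}$. The minimum of $f$ over the phases at fixed $\varrho=|\Theta_1\Theta_2|$ is
\[
(\varrho-|J_1|)^2+2(h-|J_2|)\varrho+h^2+|J_2|^2.
\]
This is positive if $h\ge|J_2|$. Otherwise it is least at $\varrho=|J_1|+|J_2|-h$, where it equals $2\big(h|J_1|+h|J_2|-|J_1J_2|\big)$. Hence two regular lumps form regular data if and only if
\begin{equation}\label{eq:two}
\frac{|z_1-z_2|^2}{|z_1+z_2|}+\frac{|z_1-\bar z_2|^2}{|z_1+\bar z_2|}>\frac{2\im z_1\im z_2}{\sqrt{\re z_1\re z_2}}.
\end{equation}

\begin{rem}
Blow-up occurs even when all $\Theta_{0j}=0$, as in the multi-lump formula of \cite{LP}. Take $z_1=\delta+i$ and $z_2=\delta+2i$. For $\delta=0$ we have $h_1=h_2=0$, $J_1=6i$ and $J_2=-2i/9$. At $(X,Y,T)=(1,-4,-4/3)$ we then get $\Theta_1=1$, $\Theta_2=1-6i$ and $f=1-\frac83+\frac4{81}<0$. For small $\delta>0$, both lumps are regular, while $f$ still changes sign.
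\end{rem}

\section{Optimal sectors}\label{sec:sec}

We return to general $M,L,Q$ with $M+L\ge1$, and put
\[
d=\begin{cases}M,&L=0,\\ 2(M+L)-1,&L\ge1.\end{cases}
\]

\begin{thm}\label{thm:sector}
\begin{itemize}
\item[(i)] If all $z_j,w_j$ with $j\le n$ lie in the sector $0<\arg m<\pi/(d+1)$, and $I_{hh'}>0$ for every two line solitons, then the data are regular.
\item[(ii)] The angle is optimal for all $M$ and $L$. If $\pi/(d+1)<\arg z_*<\pi$, there is a solution with $M$ lumps, $L$ breathers and no line solitons, with all $z_j,w_j$ ($j\le n$) arbitrarily close to $z_*$, for which $f$ has a real zero.
\end{itemize}
\end{thm}

\begin{proof}
(i) Condition (A) follows from Theorems \ref{thm:angles} and \ref{thm:main} if $L=0$, and from Corollary \ref{cor:sum} if $L\geq1$. Now apply Theorem \ref{thm:main}.

(ii) We first construct a positive differential whose only poles are $z_*$ and $\bar z_*$. We then split these poles into lumps and breathers.

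{\it Step 1.} Let $\varphi_*=\arg z_*$ and $\varphi_0=\pi/(d+1)$. Consider the function
\[
V_0(\psi)=\frac{1+\cos(d+1)\psi}{\cos\varphi_0-\cos\psi},
\]
which is known from Babenko's extremal problem \cite{Babenko}. The numerator has double zeros at the odd multiples of $\varphi_0$. So $V_0$ is a trigonometric polynomial of degree $d$ that vanishes at $d+1$ equally spaced points, and therefore has mean zero. It is nonnegative on $[\varphi_0,2\pi-\varphi_0]$. For $0<\delta<\min(\varphi_*-\varphi_0,\pi/d)$, the function $V(\psi)=\int_{-\delta}^\delta V_0(\psi+\tau)\,d\tau$ has exact degree $d$ and mean zero, and it is strictly positive on $[\varphi_*,2\pi-\varphi_*]$.

Let $G$ be a real primitive of $V$, and substitute
\[
e^{i\psi}=e^{-i\varphi_*}\frac{m-z_*}{m-\bar z_*}.
\]
The half-line $m\in[0,\infty]$ corresponds to $\psi\in[\varphi_*,2\pi-\varphi_*]$. Thus $G$ becomes a real rational function of $m$ whose only poles are $z_*$ and $\bar z_*$, of exact order $d$, and
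\begin{equation}\label{eq:G}
(1+m^2)G'(m)\ge c>0\qquad\text{for }m\ge0.
\end{equation}

{\it Step 2.} There is a rational function $H$ with $H(\zeta)\sim-d\,\zeta^{-d-1}$ at infinity whose poles are $M$ double poles with zero residues and $L$ pairs of simple poles with opposite residues. For $L=0$, take $H=(1/q)'$, where $q$ is monic with $M$ simple zeros.

For $L\ge1$, we use Stieltjes' equilibrium argument \cite[Sections 6.7 and 6.8]{Szego}. Let $p(\zeta)=\prod_{l=1}^L(\zeta^2-l^2)$. The function
\[
2\sum_{i<k}\log(x_k-x_i)+\sum_i\log|p(x_i)|,\qquad -1<x_1<\cdots<x_M<1,
\]
is strictly concave and tends to $-\infty$ at the boundary. Its maximizer is unique, and hence symmetric about $0$. Put $q=\prod(\zeta-x_i)$, with $q=1$ if $M=0$, and take $H=-d/(pq^2)$. The critical point equations say that $q''/q'+p'/p=0$ at each $x_i$, which means that the residue of $H$ there vanishes. Since $H$ is even, its residues at $\pm l$ are opposite.

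{\it Step 3.} Choose a local coordinate $\zeta(m)$ centred at $z_*$ in which $G=\zeta^{-d}$, and a small circle $\mathcal C\subset\mathbb H$ around $z_*$. As $\varepsilon\to0$, the functions
\[
H_\varepsilon(m)=\varepsilon^{-d-1}H\big(\zeta(m)/\varepsilon\big)\,\zeta'(m)
\]
converge to $G'$ uniformly on $\mathcal C$, and their poles tend to $z_*$. The orders and residues of a differential do not depend on the coordinate. So $H_\varepsilon$ has $M$ double poles $z_j$ with zero residues and $L$ pairs of simple poles $z_j,w_j$ with opposite residues. These points determine non-resonant spectral data, after any choice of square roots with $b_j=-a_j$ for the lumps.

For $m$ outside $\mathcal C$, the sum of the principal parts of $H_\varepsilon$ is
\[
\Pi_\varepsilon(m)=\frac1{2\pi i}\oint_{\mathcal C}\left(\frac1{m-m'}-\frac1{m-z_*}\right)H_\varepsilon(m')\,dm',
\]
because the residues sum to zero. The same formula with $G'$ in place of $H_\varepsilon$ gives the principal part $\Pi_0$ of $G'$ at $z_*$. Hence $(1+m^2)(\Pi_\varepsilon-\Pi_0)\to0$ uniformly on $\mathbb R$. On the real line, $2\re\Pi_0=G'$, while $2\re\Pi_\varepsilon=R_r$ with all $r_j\ne0$. By \eqref{eq:G}, $R_r>0$ on $(0,\infty)$ for small $\varepsilon$. Lemma \ref{lem:zero}(ii) completes the proof.
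\end{proof}

For line solitons, regularity can be checked in pairs. For lumps, no test on subsets of bounded size is enough.

\begin{cor}\label{cor:many}
For every $M\ge2$, there are $M$ lumps such that any $M-1$ of them form regular data, while the $M$-lump solution blows up in finite time for suitable phases.
\end{cor}

\begin{proof}
Take $L=0$ and $\pi/(M+1)<\arg z_*<\pi/M$ in Theorem \ref{thm:sector}(ii). Part (i) applies to any $M-1$ of the lumps, and Theorems \ref{thm:B} and \ref{thm:blow} give the blow-up.
\end{proof}

\begin{rem}\label{rem:BKP}
Formula \eqref{eq:fN} with $\xi(\lambda)=\lambda X+\lambda^3Y+\lambda^5T$ is the $N$-soliton $\tau$-function of the BKP equation \cite{Hirota,HHL}. The corresponding lumps have $\Theta_j=\xi'(a_j)+\Theta_{0j}$. The proofs of Theorems \ref{thm:main}, \ref{thm:B}, \ref{thm:angles} and \ref{thm:sector} use only that $\xi$ is real and odd in $\lambda$, is linear in $X,Y,T$, and satisfies $\xi_X=\lambda$. These theorems and \eqref{eq:two} therefore hold for the BKP solutions $2(\log f)_{XX}$, including the multi-lump solutions of \cite{GN}.
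\end{rem}

\section{Conclusions}\label{sec:con}

We have characterized the regular spectral data of the hybrid solutions of \eqref{eq:sys}, for all numbers of lumps, breathers and line solitons. The criterion \eqref{eq:A} does not involve $\rho(t)$. It gives the optimal sector angles $\pi/(M+1)$ without breathers and $\pi/(2M+2L)$ with breathers. It also shows that, in contrast with KP-I, regular lumps can produce a singularity when they collide, and that this may require all of them to be present.

The criterion concerns all phases at once, so data that violate it may still give smooth solutions for particular phases. Resonant data, higher-order lumps and the background $\alpha=0$ are not covered.

\end{document}
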